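\documentclass[reqno,centertags,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\ac}{{\rm ac}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dom}{dom}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Open Question}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}

\begin{document}

\title[A Hilbert--Schmidt Kato--Rosenblum Theorem]
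{A Kato--Rosenblum Theorem for\\ Hilbert--Schmidt Perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Kato--Rosenblum theorem from the trace class to the Hilbert--Schmidt class
$\cI_2$, for off-diagonal perturbations and almost every detuning. Let
$B=B_1\oplus\dots\oplus B_N$ with arbitrary self-adjoint $B_j$, let
$C=c_1I\oplus\dots\oplus c_NI$ with distinct real $c_j$, and let $X\in\cI_2$ be self-adjoint
with zero diagonal blocks. Then, for a.e.\ $s$, the a.c.\ parts of $B+sC+X$ and $B+sC$ are
unitarily equivalent. The wave operators exist, as limits in the mean with respect to $s$, and
are complete. We deduce (i) asymptotic completeness, at a.e.\ frequency, for every bounded
Hamiltonian under every time-periodic $\cI_2$-perturbation of mean zero; and (ii) an operator
criterion for a single pair, which contains the invariance of the a.c.\ spectrum of Dirac
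systems with $L^2$ potentials. We also show that $\cI_2$ cannot be replaced by any larger
ideal. The proof rests on a sum rule for modified perturbation determinants in two complex
variables.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{s1}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In 1957, Kato \cite{Ka} and Rosenblum \cite{Ro} showed that if two self-adjoint operators
$A,B$ differ by an element of the trace class $\cI_1$, then the wave operators
\[
\operatorname*{s-lim}_{t\to\pm\infty}e^{itA}e^{-itB}P_\ac(B)
\]
exist and are complete, that is, they map $\cH_\ac(B)$ onto $\cH_\ac(A)$. In particular, the
a.c.\ parts $A_\ac$ and $B_\ac$ are unitarily equivalent. By the Weyl--von Neumann theorem and
its extension by Kuroda \cite{Ku}, this fails in $\cI_p$ for every $p>1$.

Differential operators do better. Krein \cite{Kr} found that an $L^2$ potential preserves the
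a.c.\ spectrum of the one-dimensional Dirac operator, and Deift--Killip \cite{DK} proved the
same for the Schr\"odinger operator. Here the resolvents differ only by an element of $\cI_2$.
Gesztesy--Pushnitski--Simon \cite{GPS} asked for a general theorem of operator theory behind
results of this kind. They suggested looking for it in Koplienko's spectral shift function
$\eta$ \cite{Ko}, which satisfies
\begin{equation}\label{1.1}
{\det}_2\big(I+(A-B)(B-z)^{-1}\big)=\exp\bigg(-\int_\R\frac{\eta(\lambda)\,d\lambda}
{(\lambda-z)^2}\bigg),\quad \|\eta\|_{L^1}=\tfrac12\|A-B\|_2^2
\end{equation}
(see \cite[Theorems 5.3 and 7.1]{GPS}; throughout, $\|\cdot\|_2$ is the norm of $\cI_2$).

Our goal is to prove a general theorem at the Hilbert--Schmidt level. Let
$\cH=\cH_1\oplus\dots\oplus\cH_N$, $N\ge2$, and let $P_j$ be the projection onto the
``channel'' $\cH_j$. Let
\begin{equation}\label{1.2}
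B=B_1\oplus\dots\oplus B_N,\qquad C=c_1P_1+\dots+c_NP_N,
\end{equation}
where the $B_j$ are self-adjoint, possibly unbounded, and the $c_j$ are distinct real numbers.
Let $X$ be self-adjoint and \emph{off-diagonal},
\begin{equation}\label{1.3}
P_jXP_j=0\quad\text{for all }j,
\end{equation}
and put
\begin{equation}\label{1.4}
B(s)=B+sC,\qquad A(s)=B(s)+X.
\end{equation}
The parameter $s$ detunes the channels against each other. Our main result,
Theorem~\ref{T7.2}, says that
\begin{equation}\label{1.5}
X\in\cI_2\quad\Longrightarrow\quad A(s)_\ac\cong B(s)_\ac\ \text{ for a.e.\ }s\in\R,
\end{equation}
and that the equivalence is given by complete wave operators. As in the Kato--Rosenblum theorem,
nothing is assumed about the spectra, the multiplicities, or the regularity of the $B_j$, and
$X$ need not be smooth or local in any sense. Equivalently, if a self-adjoint $A$ commutes with
$C$ modulo $\cI_2$, then for a.e.\ $s$ the a.c.\ part of $A+sC$ is that of its block diagonal
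part. None of the three restrictions in \eqref{1.5} can be removed: the diagonal blocks cannot
be arbitrary elements of $\cI_2$, exceptional $s$ do occur, and $\cI_2$ is the largest ideal
allowed.

There are two natural sources of the structure \eqref{1.2}--\eqref{1.4}. The first is periodic
driving, where $s$ is the frequency. We will see that for \emph{every} bounded self-adjoint
$H_0$ and \emph{every} self-adjoint $V\in\cI_2$, the system
\[
i\psi'(t)=\big(H_0+\cos(\omega t)V\big)\psi(t)
\]
is asymptotically complete for a.e.\ $\omega$. For $V\in\cI_1$ and all $\omega$, this is a
theorem of Schmidt \cite{Sc} and Howland \cite{Ho}; see also \cite{IK}. The second is gauge
invariance. If detuning is implemented by unitaries that commute with $X$, then ``almost every
$s$'' becomes ``every $s$.'' For Dirac systems, multiplication by $e^{isx}$ does this, so
Krein's theorem is a special case of our abstract result. For the scalar Schr\"odinger operator
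we get less, namely, the Deift--Killip theorem for a.e.\ coupling constant. Our criterion
differs from the one conjectured in \cite[Sect.~11]{GPS}, which concerns the regularity of
$\eta$. We use only its $L^1$ norm.

The closest earlier results known to us concern $N=2$ and energies kept apart from the
essential spectrum of one of the two blocks. They are due to Albeverio--Makarov--Motovilov
\cite{AMM} and Denisov \cite{De06}; see also \cite[App.~C]{FHS}. The point of \eqref{1.5} is
that the spectra may overlap in any way. The idea of proving a statement for a.e.\ value of a
parameter by making the parameter complex has been used for differential equations by Denisov
\cite{De08,De11} and Safronov \cite{Sa}. Our sum rule is modeled on the one for the
transmission coefficient in \cite{DK}, and the meromorphic resolvents below are abstract
relatives of the solutions of Beals--Coifman \cite{BC}.

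Here is the idea of the proof. In $A(s)-\lambda$, the $j$th channel has spectral parameter
\begin{equation}\label{1.6}
z_j=\lambda-sc_j.
\end{equation}
If $s$ is not real, at most one $z_j$ is real. Eliminating the other channels leaves a
perturbation of $B_j$ that is quadratic in $X$, hence trace class. So trace class methods apply
on the $N$ ``walls'' $\Ima z_j=0$ of $\C^2$. The walls meet along $\R^2$, and the problem is to
pass to this common edge. The resolvent has poles on and between the walls, and we control them
by a sum rule valid for every $B$.

Section~\ref{s2} shows the mechanism in the simplest case. In Section~\ref{s3}, we prove the sum
rule. Sections~\ref{s4} and \ref{s5} express the a.c.\ spectral density of $A(s)$ through
amplitudes defined on the walls, and Section~\ref{s6} compares these amplitudes with wave
operators. The main theorem is proven in Section~\ref{s7} and extended to relatively
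Hilbert--Schmidt perturbations in Section~\ref{s8}. Section~\ref{s9} contains the applications,
Section~\ref{s10} the optimality of $\cI_2$, and Section~\ref{s11} some questions. The appendix
collects the facts about boundary values that we need.

Hilbert spaces are separable, and inner products are linear in the second argument. We write
$dm(x)=\pi^{-1}(1+x^2)^{-1}dx$ for harmonic measure at $i$, and $H^2$ for the holomorphic
functions in a half-plane that are Poisson integrals of $L^2(dm)$-functions. Let
$\cK=L^2(\R,dm(s);\cH)$, with $\cH$ embedded as the constant functions, and let $W_t$ be the
operator on $\cK$ of multiplication by
\[
W_t(s)=e^{itA(s)}e^{-itB(s)}.
\]
Note that $\cH_\ac(B(s))=\cH_\ac(B)$, and that
\begin{equation}\label{1.7}
\|(W_{t+u}-W_t)\vp\|_\cK=\|(W_u-I)e^{-itB}\vp\|_\cK,\qquad\vp\in\cH_j.
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Two Channels: An $L^2$ Version of Cook's Method}\label{s2}
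%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Cook's criterion requires $\|Xe^{-itB}\vp\|$ to lie in $L^1(dt)$. For two channels, averaging
over $s$ lowers this to $L^2(dt)$. This section is not used later.

\begin{proposition}\label{P2.1}
Let $N=2$ and let $X$ be bounded, self-adjoint, and off-diagonal. If $\vp$ lies in $\cH_1$ or
in $\cH_2$ and $\int_0^\infty\|Xe^{-itB}\vp\|^2\,dt<\infty$, then $W_t\vp$ converges in $\cK$
as $t\to\infty$.
\end{proposition}

\begin{proof}
Say $\vp\in\cH_1$. Adding a constant to $C$ and changing the sign of $s$ if necessary, we may
take $C=cP_2$ with $c>0$. Let $\vp_u=e^{-iuB}\vp$. For $t\ge0$, the function
$f(s)=\langle\vp_t,e^{-itA(s)}\vp\rangle$ is bounded and holomorphic in $\Ima s\le 0$, so
\[
\|(W_t-I)\vp\|_\cK^2=2\Rea\int(\|\vp\|^2-f)\,dm=2\Rea\big(\|\vp\|^2-f(-i)\big).
\]
For $\psi_u=e^{-iuA(-i)}\vp$, we have
\[
\tfrac{d}{du}\|\psi_u\|^2=-2c\|P_2\psi_u\|^2,\qquad
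\tfrac{d}{du}\langle\vp_u,\psi_u\rangle=-i\langle X\vp_u,P_2\psi_u\rangle.
\]
By the Schwarz inequality,
\[
\|(W_t-I)\vp\|_\cK^2\le\|\vp\|\bigg(\frac2c\int_0^\infty\|X\vp_u\|^2\,du\bigg)^{1/2}.
\]
Apply this to $\vp_{t'}$ with $t'$ large and use \eqref{1.7}.
\end{proof}

\begin{corollary}\label{C2.2}
Let $V\in L^\infty(\R^d)$ be real with $\int V(x)^2(1+|x|)^{1-d}\,dx<\infty$, and let
$\sigma_1,\sigma_3$ be the Pauli matrices. For a.e.\ $s$, the a.c.\ part of
$-\Delta+s\sigma_3+V\sigma_1$ contains a unitary copy of $-\Delta+s\sigma_3$.
\end{corollary}

\begin{remark}
The corresponding statement for $-\Delta+V$ is Simon's $L^2$ conjecture \cite{Si00}, which
Becker--Yang \cite{BY} have recently disproved for $d\ge2$.
\end{remark}

\begin{proof}
If $\widehat\vp\in C_0^\infty(\R^d\setminus\{0\})$, stationary phase gives
$\int|(e^{it\Delta}\vp)(x)|^2dt\le c_\vp(1+|x|)^{1-d}$. So $W_t$ converges strongly on $\cK$.
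The limit is an isometry that commutes with multiplication by functions of $s$. Its fibers are,
for a.e.\ $s$, isometries intertwining $B(s)$ and $A(s)$.
\end{proof}

This argument gives no completeness. It also breaks down for $N\ge3$, since relative to a middle
channel, a complex $s$ damps some channels and amplifies others. Determinants will take the
place of the missing contractivity.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Modified Determinants and a Sum Rule}\label{s3}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

From here through Section~\ref{s7}, $X\in\cI_2$ is self-adjoint and off-diagonal. After
relabeling the channels and rescaling $s$, we may assume that $c_{k+1}-c_k\ge1$. We put
$c_{N+1}=c_N+1$. Fix $\vp\in\cH$. For $z\in(\C\setminus\R)^N$, let
\begin{gather*}
R(z)=\bigoplus_k(B_k-z_k)^{-1},\qquad L(z)=B+X-\sum_kz_kP_k,\\
D(z)={\det}_2(I+XR(z)),\qquad F(z)=\langle\vp,L(z)^{-1}\vp\rangle.
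\end{gather*}
The operator $L(z)$ is invertible exactly when $D(z)\ne0$. Both $\det_2(I+K)$ and
$\det_2(I+K)(I+K)^{-1}$ are entire functions of $K\in\cI_2$, bounded on bounded sets
\cite[Ch.~9]{STI}. Hence $D$ and $DL^{-1}$ are holomorphic, and they are bounded on each set
$\min_k|\Ima z_k|\ge\ve>0$.

We restrict these functions to the plane \eqref{1.6}. For $1\le j\le N$, let
\[
\cT_j=\{(\lambda,s)\in\C^2\mid\Ima z_j>0>\Ima z_{j+1}\}.
\]
The coordinates $w_1=z_j$, $w_2=-z_{j+1}$ identify $\cT_j$ with $\C_+\times\C_+$. We use square
brackets for functions written in these coordinates, and we let $\nu_j$ be the probability
measure $dm(w_1)\,dm(w_2)$ on $\R^2$. On the closure of $\cT_j$, we have $\Ima s\ge0$, so
$\Ima z_k\ge\Ima w_1$ for $k\le j$ and $\Ima z_k\le-\Ima w_2$ for $k>j$.

Fix $j$, and let $\Pi=\sum_{k>j}P_k$ and $\Pi^\perp=I-\Pi$. For $\ve>0$, define
$L_\ve,D_\ve,F_\ve$ by replacing $z_k$ with $z_k+i\ve$ for $k\le j$ and with $z_k-i\ve$ for
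$k>j$. Thus,
\[
L_\ve=A(s)-\lambda-i\ve+2i\ve\Pi,
\]
and $D_\ve$ and $D_\ve L_\ve^{-1}$ are bounded and holomorphic on the closure of $\cT_j$. For
real $\lambda,s$, we compare them with the usual objects,
\begin{gather*}
\Delta_\ve={\det}_2\big(I+X(B(s)-\lambda-i\ve)^{-1}\big),\\
u_\ve=(A(s)-\lambda-i\ve)^{-1}\vp,\qquad M_\ve=\langle\vp,u_\ve\rangle.
\end{gather*}
Let $v_\ve=L_\ve^{-1}\vp$ and $\tau=|D_\ve/\Delta_\ve|$. The number $\tau$ plays the role of a
transmission coefficient.

\begin{lemma}\label{L3.1}
For real $\lambda,s$, we have $\tau\le1$. If $\tau>0$, then
\begin{equation}\label{3.1}
\tau\|\Pi^\perp(v_\ve-u_\ve)\|\le(1-\tau^2)^{1/2}\|u_\ve\|,\qquad\tau|F_\ve|\le3|M_\ve|.
\end{equation}
\end{lemma}

\begin{proof}
Let $H=A(s)-\lambda$ and $U=(H+i\ve)(H-i\ve)^{-1}$, and let $U_0$ be the corresponding unitary
for $X=0$. Since $U-I=2i\ve(H-i\ve)^{-1}$,
\begin{equation}\label{3.2}
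L_\ve=(\Pi^\perp+\Pi U)(H-i\ve)=(H-i\ve)(\Pi^\perp+U\Pi).
\end{equation}
Suppose first that $X$ has finite rank. By \eqref{1.3}, $XR(z)$ has trace zero, so the modified
determinants are ordinary ones. Compare the first factorization in \eqref{3.2} with the same
factorization for $X=0$. Since $U_0$ commutes with $\Pi$, we get
\[
D_\ve/\Delta_\ve=\det\big((\Pi^\perp+\Pi U)(\Pi^\perp+\Pi U_0)^{-1}\big)
=\det(\Pi^\perp+\Pi UU_0^*\Pi).
\]
The last operator is a contraction, so the product $\tau$ of its singular values is at most the
smallest of them. Therefore,
\begin{equation}\label{3.3}
\tau\le1,\qquad\|\Pi U\Pi\psi\|\ge\tau\|\Pi\psi\|\quad\text{for all }\psi\in\cH.
\end{equation}
Approximating $X$ in $\cI_2$ by finite rank off-diagonal operators, we get \eqref{3.3} in
general.

The second factorization gives $u_\ve=\Pi^\perp v_\ve+U\Pi v_\ve$. Hence
$\tau\|\Pi v_\ve\|\le\|\Pi u_\ve\|$, and
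\[
\|\Pi^\perp(v_\ve-u_\ve)\|^2=\|\Pi v_\ve\|^2-\|\Pi u_\ve\|^2\le(\tau^{-2}-1)\|u_\ve\|^2.
\]
Finally, $v_\ve-u_\ve=-2i\ve(H-i\ve)^{-1}\Pi v_\ve$, so
$\tau|F_\ve-M_\ve|\le2\ve\|u_\ve\|^2=2\Ima M_\ve$.
\end{proof}

\begin{theorem}\label{T3.2}
Let $\|X\|_2\le\frac12$. For all $\ve>0$,
\begin{gather}
\int\log|\Delta_\ve|\,d\nu_j-\log|D_\ve[i,i]|\le5\|X\|_2^2,\label{3.4}\\
\int\log\max(|D_\ve|,|D_\ve F_\ve|)\,d\nu_j-\log|D_\ve[i,i]|\le3+4\|\vp\|^2.\label{3.5}
\end{gather}
\end{theorem}

\begin{remarks}
1. Since $\log|D_\ve|$ is subharmonic in each variable, \eqref{3.4} implies the sum rule
$\int\log(1/\tau)\,d\nu_j\le5\|X\|_2^2$, whose integrand is nonnegative.

\smallskip
2. Modified determinants need not have boundary values \cite[Theorem 8.1]{GPS}. We will pass to
the real plane only in quotients.
\end{remarks}

\begin{proof}
Suppose that $g(\lambda,s)$ is bounded and continuous for $0\le\Ima\lambda\le\frac12$,
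$s\in\R$, and holomorphic in $\lambda$. The density of $\nu_j$ is a constant times
$(1+z_j^2)^{-1}(1+z_{j+1}^2)^{-1}$, and $|1+(x+\frac i2)^2|\ge\frac34(1+x^2)$ for real $x$.
Moving the $\lambda$-integration to the line $\Ima\lambda=\frac12$, we find
\begin{equation}\label{3.6}
\bigg|\int g\,d\nu_j\bigg|\le2\sup_{\Ima\lambda=1/2,\ s\in\R}|g(\lambda,s)|.
\end{equation}
By \eqref{1.1}, $\Delta_\ve$ has a logarithm that is holomorphic in $\lambda$ and obeys
\[
|\log\Delta_\ve|\le\tfrac12\|X\|_2^2(\Ima\lambda+\ve)^{-2}.
\]
(For unbounded $B$, truncate $B$ and take a limit.) So \eqref{3.6} bounds the integral in
\eqref{3.4} by $4\|X\|_2^2$. At the point $[i,i]$, we have $\|XR\|_2\le\|X\|_2$, and the power
series for $\log\det_2$ gives $|\log D_\ve[i,i]|\le\sum_{n\ge2}\|X\|_2^n/n\le\|X\|_2^2$. This
proves \eqref{3.4}.

Since $\Ima M_\ve\ge0$, we have $|1-iM_\ve|\ge\max(1,|M_\ve|)$. By Lemma~\ref{L3.1}, the maximum
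in \eqref{3.5} is a.e.\ at most $3|\Delta_\ve(1-iM_\ve)|$. Now apply \eqref{3.6} to
$g=\log(1-iM_\ve)$, which obeys $|g|\le|M_\ve|\le2\|\vp\|^2$ on $\Ima\lambda=\frac12$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Resolvent on the Walls}\label{s4}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Realize the a.c.\ part of $B_j$ as multiplication by $x$ in a direct integral over $(\R,dx)$,
and let $\Gamma_j(x)\psi$ be the value at $x$ of the function representing
$P_\ac(B_j)P_j\psi$. Fix $j$ and write
\[
r=r(z_j)=(B_j-z_j)^{-1}P_j,\qquad R'=R(z)-r(z_j).
\]
Let $v'=(I-P_j)v$. Since $rXP_j=0$, the equation $L(z)v=\vp$ is equivalent to
\begin{equation}\label{4.1}
\big(I+R'(X-XrX)\big)v'=R'(\vp-Xr\vp),\qquad P_jv=r(\vp-Xv').
\end{equation}
In the first equation, $r$ occurs only between Hilbert--Schmidt operators or fixed vectors.

By Theorem~\ref{TA.1}, $XrX$, $Xr\vp$, and $\langle\vp,r\vp\rangle$ have norm limits at
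$z_j=x\pm i0$ for a.e.\ $x\in\R$. Fix such an $x$, take $s\notin\R$, and put
\begin{equation}\label{4.2}
z_k=x-s(c_k-c_j),\qquad k\ne j.
\end{equation}
Then $R'$ is holomorphic in $s$ and $\|R'\|\le|\Ima s|^{-1}$. By the analytic Fredholm theorem,
the operators on the left of \eqref{4.1} with $r=r(x\pm i0)$ are invertible for $s$ outside a
discrete subset $Z_x$ of $\C\setminus\R$. Call the solutions $v'_\pm(x,s)$, and define
\begin{align}
F_j^\pm(x,s)&=\langle\vp,v'_\pm\rangle+\langle\vp,r(x\pm i0)(\vp-Xv'_\pm)\rangle,\notag\\
h_j(x,s)&=\Gamma_j(x)\vp-(\Gamma_j(x)X)v'_+.\label{4.3}
\end{align}
These functions are meromorphic in $s\in\C\setminus\R$. We call $h_j$ the \emph{amplitude} on
the $j$th wall.

\begin{lemma}\label{L4.1}
Let $\psi\in\cH$. The following hold for a.e.\ $x$.

{\rm(i)} Let $s\notin Z_x$ be nonreal. Suppose that $z_j=x\pm i\ve$ and that the other $z_k$
tend to the values \eqref{4.2} as $\ve\downarrow0$. Then $F(z)\to F_j^\pm(x,s)$ and, for the
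upper sign,
\begin{equation}\label{4.4}
\frac\ve\pi\,\langle r(x+i\ve)\psi,L(z)^{-1}\vp\rangle\to\langle\Gamma_j(x)\psi,h_j(x,s)\rangle.
\end{equation}

{\rm(ii)} If $s,\bar s\notin Z_x$ are nonreal, then
\begin{equation}\label{4.5}
F_j^+(x,s)-F_j^-(x,s)=2\pi i\,\langle h_j(x,\bar s),h_j(x,s)\rangle.
\end{equation}
\end{lemma}

\begin{proof}
(i) The coefficients of the first equation in \eqref{4.1} converge in norm, so $v'\to v'_\pm$.
The second equation and \eqref{A.1} give both assertions.

(ii) Let $L_\pm(s)$ be $L(z)$ with $z_j=x\pm i\ve$ and the other $z_k$ as in \eqref{4.2}. Then
$L_-(s)^*=L_+(\bar s)$, and the resolvent formula gives
\[
\langle\vp,(L_+(s)^{-1}-L_-(s)^{-1})\vp\rangle
=2i\ve\,\langle P_jL_+(\bar s)^{-1}\vp,P_jL_+(s)^{-1}\vp\rangle.
\]
Insert the second equation of \eqref{4.1} in both factors and use \eqref{A.1}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A Formula for the Spectral Density}\label{s5}
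%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $\mu_s$ be the spectral measure of $\vp$ for $A(s)$, and let $\rho(\lambda,s)$ be the
density of its a.c.\ part. From now on, a function of $(x,s)$ attached to the $j$th wall is also
regarded as a function of $(\lambda,s)$ through $x=\lambda-sc_j$.

\begin{theorem}\label{T5.1}
Let $\|X\|_2\le\frac12$. For a.e.\ $(\lambda,s)\in\R^2$,
\begin{equation}\label{5.1}
\rho(\lambda,s)=\sum_{j=1}^N\,\lim_{y\downarrow0}\,
\langle h_j(\lambda-sc_j,s-iy),h_j(\lambda-sc_j,s+iy)\rangle.
\end{equation}
\end{theorem}

\begin{remark}
The main step is to interchange two boundary limits in $\cT_j$. For holomorphic functions in
the Nevanlinna class of the polydisk, this is a theorem of Gowrisankaran \cite{Go}. Our
functions have poles, so we argue directly.
\end{remark}

\begin{proof}
Let $M_0=\lim_{\ve\downarrow0}M_\ve$. We will show that the limits
$f_j^\pm=\lim_{y\downarrow0}F_j^\pm(x,s+iy)$ exist a.e.\ on $\R^2$ and that, as functions of
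$(\lambda,s)$,
\begin{equation}\label{5.2}
f_1^-=\overline{M_0},\qquad f_j^+=f_{j+1}^-\quad(1\le j<N),\qquad f_N^+=M_0.
\end{equation}
Then $\sum_j(f_j^+-f_j^-)=2i\Ima M_0=2\pi i\rho$, and \eqref{4.5} gives \eqref{5.1}.

For the last identity, use $(z_1,z_N)$ as coordinates on the plane \eqref{1.6}. If both lie in
$\C_+$, then so do all the $z_k$, $k\le N$, and $\Ima F\ge0$. Thus $\theta=(1-iF)^{-1}$ is
bounded and holomorphic on $\C_+\times\C_+$. It is the double Poisson integral of some
$\theta^*\in L^\infty(\R^2)$, and so it tends to $\theta^*$ in $L^1_{\rm loc}$ however the two
imaginary parts tend to zero. If they are equal, $s$ is real and the a.e.\ limit is
$(1-iM_0)^{-1}$. If $\Ima z_N$ tends to zero first, the a.e.\ limit exists by Lemma~\ref{L4.1}
and Fatou's theorem, and it is $(1-if_N^+)^{-1}$. Hence $f_N^+=M_0$. The same argument in
$\C_-\times\C_-$, with $\Ima z_1$ tending to zero first, gives the first identity.

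Now let $j<N$ and work in $\cT_j$. By Lemma~\ref{L4.1}, the functions $F[x_1+i0,\cdot\,]$ and
$F[\,\cdot,x_2+i0]$ are $F_j^+$ and $F_{j+1}^-$ in the coordinates $w$. Let $\kappa$ be the
characteristic \eqref{A.3}, let $\ell_\ve$ be the integrand in \eqref{3.5}, and put
\[
T_\ve(w)=\int\ell_\ve[x,w]\,dm(x)-\log|D_\ve[i,w]|,\qquad w\in\C_+,
\]
with $T_\ve(w)=\infty$ if $D_\ve[i,w]=0$. By \eqref{A.4},
$0\le\kappa(F_\ve[\,\cdot,w])\le T_\ve(w)$. For $0<y\le\frac12$, let $m_y$ be harmonic measure
at $i$ for the half-plane $\Ima w>y$. The function $\ell_\ve[x,\cdot\,]$ is dominated by the
Poisson integral of its boundary values, and $\log|D_\ve[i,\cdot\,]|$ is subharmonic and bounded
above. Therefore, by \eqref{3.5},
\[
\int T_\ve\,dm_y\le\int\ell_\ve\,d\nu_j-\log|D_\ve[i,i]|\le3+4\|\vp\|^2.
\]
By Fatou's lemma, $T=\liminf_nT_{1/n}$ obeys the same bound. Since $D[i,i]\ne0$, the slice
$F[\,\cdot,w]$ is meromorphic for all but countably many $w$, and Lemma~\ref{LA.2} gives
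$\kappa(F[\,\cdot,w])\le T(w)$. The density of $m_y$ is at least half that of $m$, so a second
use of Fatou's lemma shows that
\begin{equation}\label{5.3}
\liminf_{n\to\infty}\kappa\big(F[\,\cdot,x_2+i/n]\big)<\infty\quad\text{for a.e.\ }x_2.
\end{equation}
By Lemmas~\ref{L4.1} and \ref{LA.2}, $F[\,\cdot,x_2+i0]$ has finite characteristic for a.e.\
$x_2$, so $f_{j+1}^-$ exists a.e. Exchanging the two variables, we see that $f_j^+$ exists a.e.
This means that, for a.e.\ $x_2$, the boundary functions $x_1\mapsto F[x_1+i0,x_2+i/n]$ of the
slices in \eqref{5.3} converge a.e.\ to $f_j^+[\,\cdot,x_2]$. By the second part of
Lemma~\ref{LA.2}, this limit is the boundary function of $F[\,\cdot,x_2+i0]$. That is,
$f_j^+=f_{j+1}^-$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{On Boundary Values of the Amplitudes}\label{s6}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

By a \emph{weak wave operator} we mean a weak limit $W$ on $\cK$, along some sequence
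$\ve_n\downarrow0$, of the Abel means
\[
\overline W_\ve=2\ve\int_0^\infty e^{-2\ve t}\,W_tP_\ac(B)\,dt.
\]
Such limits exist by weak compactness. Each of them commutes with multiplication by functions of
$s$, so it has fibers $W(s)$. These are contractions with $e^{itA(s)}W(s)=W(s)e^{itB(s)}$, and
their ranges lie in $\cH_\ac(A(s))$. It follows that the functions
\[
k_j(x,s)=\Gamma_j(x)W(s)^*\vp
\]
satisfy $\sum_j\|k_j\|^2\le\rho$ a.e. We now show that for small $X$, the amplitude $h_j$ is
close to $k_j$ outside a small set \emph{which does not depend on $\vp$}.

\begin{proposition}\label{P6.1}
Let $\|X\|_2\le\frac12$ and let $W$ be a weak wave operator. There is a measurable function
$b=b_j^+(x,s)$, which for a.e.\ $x$ lies in the unit ball of $H^\infty(\C_+)$, such that
\begin{equation}\label{6.1}
\int(1-\Rea b)\,d\nu_j\le5\|X\|_2^2
\end{equation}
and the following holds for every $\vp\in\cH$. For a.e.\ $x$, the function $(bh_j)(x,\cdot\,)$
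lies in $H^2$, and its boundary values satisfy
\begin{equation}\label{6.2}
\|bh_j-k_j\|^2\le4(1-\Rea b)\,\rho\quad\text{a.e.\ on }\R^2.
\end{equation}
The same holds in $\C_-$ with a function $b_j^-$, and with $\nu_j$ replaced by another
probability measure that is equivalent to Lebesgue measure and depends only on $C$ and $j$.
\end{proposition}

\begin{proof}
The last assertion follows from the others on replacing $(C,s)$ by $(-C,-s)$.

For real $w_1=x$, the half-planes $\Ima w_2>0$ and $\Ima s>0$ coincide. Let
$O_\ve[x,\cdot\,]$ be an outer function there with boundary modulus $|\Delta_\ve|$. It is bounded
and bounded away from zero. Put $b_\ve=D_\ve/O_\ve$, choosing the phase of $O_\ve$ so that
$b_\ve[x,i]\ge0$. On $\R^2$ we have $|b_\ve|=\tau\le1$. By the mean value property,
subharmonicity, and \eqref{3.4},
\begin{align*}
\int(1-\Rea b_\ve)\,d\nu_j&=\int(1-b_\ve[x,i])\,dm(x)\le-\int\log b_\ve[x,i]\,dm(x)\\
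&=\int\log|\Delta_\ve|\,d\nu_j-\int\log|D_\ve[x,i]|\,dm(x)\le5\|X\|_2^2.
\end{align*}
Let $b$ be a weak-$*$ limit of $b_\ve$ in $L^\infty(\R^2)$ along a subsequence of $\ve_n$. Then
$b(x,\cdot\,)$ lies in the unit ball of $H^\infty$ for a.e.\ $x$, and \eqref{6.1} holds. All
limits below are taken along this subsequence or a further one.

Fix $\vp$, and let $\psi\in\cH_\ac(B_j)$ be such that $p(x)=\|\Gamma_j(x)\psi\|^2$ is bounded.
With $r=r(x+i\ve)$, define
\[
p_\ve=\frac\ve\pi\|r\psi\|^2,\quad\rho_\ve=\frac\ve\pi\|u_\ve\|^2,\quad
q_\ve=\frac\ve\pi\langle r\psi,u_\ve\rangle,\quad
a_\ve=\frac\ve\pi\langle r\psi,b_\ve v_\ve\rangle.
\]
Then $p_\ve\to p$ boundedly a.e., $\int\rho_\ve\,d\lambda=\|\vp\|^2$, and
$\rho_\ve\,d\lambda\to d\mu_s$ weakly. Also, $a_\ve(x,\cdot\,)\in H^\infty$. Since
$P_j\le\Pi^\perp$, Lemma~\ref{L3.1} gives
\[
\|P_j(b_\ve v_\ve-u_\ve)\|\le\big((1-|b_\ve|^2)^{1/2}+|1-b_\ve|\big)\|u_\ve\|
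\le2(1-\Rea b_\ve)^{1/2}\|u_\ve\|.
\]
Hence, a.e.\ on $\R^2$,
\begin{equation}\label{6.3}
|q_\ve|^2\le p_\ve\rho_\ve,\qquad|a_\ve-q_\ve|^2\le4p_\ve(1-\Rea b_\ve)\rho_\ve.
\end{equation}
So we may assume that $q_\ve\to q$ and $a_\ve\to a$ weakly in $L^2(dx\,dm(s))$, and then
$a(x,\cdot\,)\in H^2$ for a.e.\ $x$. We identify the two limits.

Let $f,g$ be real continuous functions of compact support. In the integral
$\iint f(\lambda)g(s)q_\ve\,d\lambda\,ds$, we may replace $f(\lambda)\psi$ by $f(B(s))\psi$. By
the spectral theorem and the uniform continuity of $f$, the error is $o(1)$. By Plancherel's
theorem, the new integral equals
$\int g(s)\langle\overline W_\ve(s)f(B(s))\psi,\vp\rangle\,ds$. Therefore,
\[
q=\langle\Gamma_j\psi,k_j\rangle.
\]
For each $s\in\C_+$, the Poisson formula shows that $a_\ve(\cdot,s)\to a(\cdot,s)$ weakly in
$L^2$ and $b_\ve(\cdot,s)\to b(\cdot,s)$ weak-$*$ in $L^\infty$. By Fubini's theorem, for a.e.\
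$s\in\C_+$, the limit \eqref{4.4} holds for a.e.\ $x$. Egorov's theorem then gives, for a.e.\
$x$,
\[
a(x,s)=b(x,s)\,\langle\Gamma_j(x)\psi,h_j(x,s)\rangle,\qquad s\in\C_+\setminus Z_x.
\]

By \eqref{6.3}, for $|\zeta|=1$ and $\gamma>0$,
\[
\Rea\zeta(a_\ve-q_\ve)-\gamma p_\ve(1-\Rea b_\ve)\le\gamma^{-1}\rho_\ve.
\]
In the limit, this becomes an inequality between measures on $\R^2$, with
$\gamma^{-1}d\mu_s(\lambda)\,ds$ on the right. The left side is absolutely continuous, so we may
replace $d\mu_s$ by $\rho\,d\lambda$. Optimizing over countably many $\zeta$ and $\gamma$, we get
\begin{equation}\label{6.4}
|a-q|^2\le4p\,(1-\Rea b)\,\rho\quad\text{a.e.}
\end{equation}
In particular, $|a|\le4(p\rho)^{1/2}$. Finally, let $\psi$ run through a countable set for which
the vectors $\Gamma_j(x)\psi$ are dense in a.e.\ fiber. We find that $\|(bh_j)(x,\cdot\,)\|$ is
dominated by the Poisson integral of $4\rho^{1/2}$, which lies in $L^2(dm)$ for a.e.\ $x$. So
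$bh_j\in H^2$, and \eqref{6.4} gives \eqref{6.2}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Existence and Completeness of the Wave Operators}\label{s7}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{lemma}\label{L7.1}
Fix $B$, $C$, and $\vp\in\cH_\ac(B_j)$. Then $\sup_{t\ge0}\|(W_t-I)\vp\|_\cK\to0$ as
$\|X\|_2\to0$.
\end{lemma}

\begin{proof}
Let
\[
e(X,\vp)=\limsup_{\ve\downarrow0}\,2\ve\int_0^\infty e^{-2\ve u}\|(W_u-I)\vp\|_\cK^2\,du.
\]
Write $W_t-I=(W_{t+u}-I)-(W_{t+u}-W_t)$ and average over $u$. By \eqref{1.7},
\[
\|(W_t-I)\vp\|_\cK\le e(X,\vp)^{1/2}+e(X,e^{-itB}\vp)^{1/2}.
\]
So it suffices to show that $e(X_n,\vp_n)\to0$ whenever $\|X_n\|_2\to0$ and
$\vp_n=e^{-it_nB}\vp$. Note that $\gamma(x)=\|\Gamma_j(x)\vp_n\|$ lies in $L^2(dx)$ and does not
depend on $n$.

For each $n$, take a weak wave operator along a sequence that realizes the $\limsup$, and let
$b,h_j,k_j$ be as in Proposition~\ref{P6.1} for $X_n$ and $\vp_n$. Then
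\[
e(X_n,\vp_n)=2\Rea\iint\langle\Gamma_j\vp_n,\Gamma_j\vp_n-k_j\rangle\,dx\,dm(s).
\]
By \eqref{6.1}, $b\to1$ locally in measure as $n\to\infty$. By \eqref{6.2}, replacing $k_j$ by
$bh_j$ changes the integral by at most
\[
2\|\vp\|\bigg(\iint\gamma^2(1-\Rea b)\,dx\,dm\bigg)^{1/2},
\]
which tends to zero. After this replacement, the $s$-integration evaluates $bh_j$ at $s=i$. It
remains to prove that $\int\gamma\beta_n\,dx\to0$, where
\[
\beta_n(x)=\|\Gamma_j(x)\vp_n-(bh_j)(x,i)\|.
\]
Since $\|bh_j\|\le4\rho^{1/2}$ on $\R^2$, the $\beta_n$ are bounded in $L^2(dx)$. So we need only
show that $\beta_n\to0$ locally in measure.

We have $b(x,i)=\int b(x,s)\,dm(s)\to1$ locally in measure. By \eqref{A.2}, the norms of
$X_nr(x+i0)X_n$ and $X_nr(x+i0)\vp_n$ tend to zero in measure. At $s=i$ we have $\|R'\|\le1$, so
\eqref{4.1} gives $\|v'_+(x,i)\|\le2\|\vp\|+1$ outside a set whose measure tends to zero.
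Moreover, $\int\|\Gamma_j(x)X_n\|_2^2\,dx\to0$. By \eqref{4.3},
$\|h_j(x,i)-\Gamma_j(x)\vp_n\|\to0$ in measure, as required.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{T7.2}
Let $B$ and $C$ be as in \eqref{1.2}, and let $X\in\cI_2$ be self-adjoint and off-diagonal.
There are measurable families of operators $W_\pm(s)$ such that, for every $\vp\in\cH$,
\begin{equation}\label{7.1}
\lim_{t\to\pm\infty}\int_\R\big\|e^{itA(s)}e^{-itB(s)}P_\ac(B)\vp-W_\pm(s)\vp\big\|^2\,
\frac{ds}{1+s^2}=0.
\end{equation}
For a.e.\ $s$, $W_\pm(s)$ maps $\cH_\ac(B)$ unitarily onto $\cH_\ac(A(s))$ and intertwines
$B(s)$ and $A(s)$. In particular, $A(s)_\ac\cong B(s)_\ac$ for a.e.\ $s$.
\end{theorem}

\begin{remarks}
1. By the Kato--Rosenblum theorem, trace class diagonal blocks may be added to $X$. By the
Weyl--von Neumann theorem, Hilbert--Schmidt ones may not.

\smallskip
2. Exceptional values of $s$ occur. Choose $B_0$ with pure point spectrum and $Y=Y^*\in\cI_2$
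such that $B_0+Y$ has a.c.\ spectrum. If $B_1=B_2=B_0$ and both off-diagonal blocks of $X$
equal $Y$, then $A(0)\cong(B_0+Y)\oplus(B_0-Y)$.
\end{remarks}

\begin{proof}
It suffices to treat $t\to+\infty$, since we can change the signs of $B$, $C$, and $X$. Write
$X=X'+X''$, where both terms are self-adjoint and off-diagonal, $X''$ has finite rank, and
$\|X'\|_2\le\frac12$ is as small as we please. In this proof, primes mark the objects built from
$X'$. Then $W_t=\Omega_tW'_t$, where $\Omega_t(s)=e^{itA(s)}e^{-itA'(s)}$. By the
Kato--Rosenblum theorem, for every $s$, $\Omega_t(s)$ converges strongly on $\cH_\ac(A'(s))$ to
a unitary map $\Omega(s)$ onto $\cH_\ac(A(s))$.

\emph{Existence.} Let $\vp\in\cH_\ac(B_j)$ and $\delta>0$. By Lemma~\ref{L7.1}, we can choose
$X'$ so that $\|W'_t\vp-\vp\|_\cK\le\delta$ for all $t\ge0$. Any weak wave operator $W'$ then
obeys $\|W'\vp-\vp\|_\cK\le\delta$, and so
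\[
\|W_t\vp-\Omega_tW'\vp\|_\cK\le2\delta,\qquad t\ge0.
\]
Since $W'(s)\vp\in\cH_\ac(A'(s))$, the vectors $\Omega_tW'\vp$ converge in $\cK$, by dominated
convergence. As $\delta$ is arbitrary, $W_t\vp$ converges. Hence $W_tP_\ac(B)$ has a strong
limit $W_+$ on $\cK$, which is isometric on $L^2(dm;\cH_\ac(B))$. For a.e.\ $s$, its fiber is
isometric on $\cH_\ac(B)$ and intertwines $B(s)$ and $A(s)$. The same applies to every $X'$, and
\begin{equation}\label{7.2}
W_+(s)=\Omega(s)W'_+(s)\quad\text{for a.e.\ }s.
\end{equation}

\emph{Completeness.} Apply Theorem~\ref{T5.1} and Proposition~\ref{P6.1} to $X'$ and $W'_+$. Let
\[
G=\{(\lambda,s)\in\R^2\mid1-\Rea b_j^\pm\le(64N)^{-1}\text{ for all $j$ and both signs}\}.
\]
On $G$ we have $|b_j^\pm|\ge\frac12$. So a.e.\ on $G$, $h_j$ has boundary values from both
half-planes, and by \eqref{6.2} their norms are at most $2(\|k_j\|+(\rho/16N)^{1/2})$. Then
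\eqref{5.1} gives $\rho\le8\sum_j\|k_j\|^2+\frac12\rho$, that is,
\[
\rho\le16\sum_j\|k_j\|^2\quad\text{a.e.\ on }G.
\]
Integrate over the section $G_s=\{\lambda\mid(\lambda,s)\in G\}$. For a.e.\ $s$, we get
\begin{equation}\label{7.3}
\|\chi_{G_s}(A'(s))P_\ac(A'(s))\vp\|\le4\|W'_+(s)^*\vp\|,
\end{equation}
first for all $\vp$ in a countable dense set and then, by continuity, for all $\vp\in\cH$.

Suppose that $\psi\in\cH_\ac(A(s))$ is orthogonal to $\ran W_+(s)$. By \eqref{7.2}, the right
side of \eqref{7.3} vanishes for $\vp=\Omega(s)^*\psi$. Hence $\chi_{G_s}(A(s))\psi=0$. Now let
$X'$ run through a sequence with $\|X'\|_2\to0$. By \eqref{6.1}, the corresponding sets $G$ cover
almost all of $\R^2$. For a.e.\ $s$, their sections cover almost all of $\R$, and so $\psi=0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Relatively Hilbert--Schmidt Perturbations}\label{s8}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

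For the applications, we need to allow noncompact $X$ and infinitely many channels.

\begin{theorem}\label{T8.1}
Let $B$ and $C$ be self-adjoint operators with commuting spectral projections. Suppose that the
spectrum of $C$ consists of isolated eigenvalues, with eigenprojections $P_j$ of arbitrary rank.
Let $X$ be symmetric on $\dom(B)\cap\dom(C)$ and obey \eqref{1.3}. Suppose that, for all $s$ in
an open interval $J$, $B(s)$ is self-adjoint on this domain and
\[
X(B(s)-i)^{-1}\in\cI_2.
\]
Then the conclusions of Theorem~\ref{T7.2} hold for a.e.\ $s\in J$, with the integral in
\eqref{7.1} taken over any compact subset of $J$.
\end{theorem}

\begin{remark}
An example is $-\Delta+U+s\sigma_3+V\sigma_1$ on $\R^d$, $d\le3$, with real $V\in L^2$ and an
arbitrary bounded real background $U$.
\end{remark}

\begin{proof}
Let $s_0\in J$. By the closed graph theorem, there are a constant $K$ and a compact neighborhood
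$J_0$ of $s_0$ such that
\begin{equation}\label{8.1}
\|B\psi\|+\|C\psi\|\le K(\|B(s)\psi\|+\|\psi\|),\qquad s\in J_0.
\end{equation}
Given $\Lambda>0$, let $E$ be the spectral projection of $|B|+|C|$ for $[0,K(1+\Lambda)]$. Then
$XE\in\cI_2$, and $C$ has finite spectrum on $\ran E$. So Theorem~\ref{T7.2}, applied in
$\ran E$, covers the pair $A^E(s)=B(s)+EXE$ and $B(s)$.

Fix $s\in J_0$, write $A$, $A^E$ for $A(s)$, $A^E(s)$, and let
$f\in C_0^\infty((-\Lambda,\Lambda))$ be real. By \eqref{8.1}, $I-E$ annihilates $f(B(s))$ and
$f(A^E)$. The resolvents of $A$, $A^E$, and $B(s)$ differ by elements of $\cI_2$. By the
Helffer--Sj\"ostrand formula, so do $f(A)$, $f(A^E)$, and $f(B(s))$. With $Z=f(A)f(A^E)$, we
therefore have
\[
AZ-ZA^E=\big(f(A)-f(B(s))\big)(I-E)XE\,f(A^E)\in\cI_1.
\]
Pearson's theorem \cite{Pe} says that under this condition, $e^{itA}Ze^{-itA^E}P_\ac(A^E)$ and
$e^{itA^E}Z^*e^{-itA}P_\ac(A)$ have strong limits. Since $f(A)-f(A^E)$ is compact, we may replace
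$Z$ by $f(A^E)^2$ in the first expression and $Z^*$ by $f(A)^2$ in the second. Thus, for every
$s\in J_0$, the wave operators for $A$ and $A^E$ exist and are complete on the spectral interval
$(-\Lambda,\Lambda)$. Composing them with the wave operators for $A^E(s)$ and $B(s)$ proves the
theorem on this spectral interval. Since $\Lambda$ and $s_0$ are arbitrary, we are done.
\end{proof}

As the $W_t(s)$ are unitary, the convergence extends from constant vectors to functions
$\vp(\cdot)\in L^2_{\rm loc}(J;\cH)$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Periodic Driving and Dirac Systems}\label{s9}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In the first application, no block structure is assumed. Let $\T=\R/2\pi\Z$.

\begin{theorem}\label{T9.1}
Let $H_0$ be bounded and self-adjoint, and let $V\in L^2(\T;\cI_2)$ have self-adjoint values and
mean zero. For $\omega>0$, let
\[
iU_\omega'(t)=(H_0+V(\omega t))U_\omega(t),\qquad U_\omega(0)=I,\qquad T=2\pi/\omega.
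\]
Then, for every $\vp$, the limits
\[
\Omega_\pm(\omega)\vp=\lim_{t\to\pm\infty}U_\omega(t)^*e^{-itH_0}P_\ac(H_0)\vp
\]
exist in $L^2_{\rm loc}((0,\infty),d\omega;\cH)$. For a.e.\ $\omega$, $\Omega_\pm(\omega)$ maps
$\cH_\ac(H_0)$ unitarily onto $\cH_\ac(U_\omega(T))$ and intertwines $e^{-iTH_0}$ and the period
map $U_\omega(T)$.
\end{theorem}

\begin{remark}
In particular, if $H_0$ has no a.c.\ spectrum, then for a.e.\ $\omega$ the period map has none.
No condition on the gaps between the eigenvalues of $H_0$ is needed.
\end{remark}

\begin{proof}
On $L^2(\T;\cH)$, let $B=H_0$ and $C=-i\,d/d\theta$, and let $X$ be multiplication by
$V(\theta)$. The channels are the Fourier modes, so \eqref{1.3} says that $V$ has mean zero.
Moreover,
\[
\|X(\omega C-i)^{-1}\|_2^2=\sum_{n\in\Z}\frac1{1+\omega^2n^2}\int_\T\|V(\theta)\|_2^2\,
\frac{d\theta}{2\pi}<\infty.
\]
Hence Theorem~\ref{T8.1} applies with $s=\omega$ and $J=(0,\infty)$.

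We translate back as in \cite{Ho}. Let $\Omega_t=U_\omega(t)^*e^{-itH_0}$, and for
$\theta\in[0,2\pi)$ let $u=\theta/\omega$. Then $W_t(\omega)$ and $e^{-iTA(\omega)}$ act as
multiplication by
\begin{equation}\label{9.1}
U_\omega(u)\,\Omega_{t+u}\,e^{iuH_0}\qquad\text{and}\qquad U_\omega(u)U_\omega(T)U_\omega(u)^*,
\end{equation}
respectively. For $\vp\in\cH_\ac(H_0)$, the compactness of $V(\theta)$ and dominated convergence
give
\[
\|(\Omega_{t+u}-\Omega_t)\vp\|\le\int_t^{t+T}\|V(\omega t')e^{-it'H_0}\vp\|\,dt'\to0,
\qquad t\to\pm\infty.
\]
Applying $W_t(\omega)$ to the function $e^{-iuH_0}\vp$, we see that $\Omega_\pm(\omega)$ exist
and that $W_\pm(\omega)$ is multiplication by $U_\omega(u)\Omega_\pm(\omega)e^{iuH_0}$. By
\eqref{9.1}, $\cH_\ac(A(\omega))$ consists of the functions with values in
$U_\omega(u)\cH_\ac(U_\omega(T))$. So the properties of $W_\pm(\omega)$ give those claimed for
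$\Omega_\pm(\omega)$.
\end{proof}

The second application is a criterion for a single pair of operators.

\begin{theorem}\label{T9.2}
Assume the hypotheses of Theorem~\ref{T8.1} with $0\in J$. Suppose that there is a strongly
continuous family of unitaries $G_s$ with
\[
G_s^*BG_s=B+sC,\qquad G_s^*XG_s=X,\qquad s\in J.
\]
Then the wave operators for the pair $B+X$, $B$ exist as strong limits and are complete.
\end{theorem}

\begin{proof}
We have $W_t(s)G_s^*\vp=G_s^*W_t(0)\vp$. For $\vp\in\cH_\ac(B)$, the left side converges in
$L^2_{\rm loc}(J;\cH)$, so $W_t(0)\vp$ converges in $\cH$. The limit is
$G_sW_\pm(s)G_s^*\vp$ for a.e.\ $s$. Completeness at one such $s$ gives completeness at $s=0$.
\end{proof}

\begin{corollary}\label{C9.3}
Let $C$ be an invertible self-adjoint operator with finite spectrum on a Hilbert space
$\mathfrak h$. Let $Q\in L^2(\R;\cI_2(\mathfrak h))$ have self-adjoint values, and let
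$Q_0=\sum_jP_jQP_j$. Then the wave operators for
\[
-iC\frac d{dx}+Q(x)\qquad\text{and}\qquad-iC\frac d{dx}+Q_0(x)
\]
on $L^2(\R;\mathfrak h)$ exist and are complete. In particular, the first operator has a.c.\
spectrum $\R$ with uniform multiplicity $\dim\mathfrak h$.
\end{corollary}

\begin{remarks}
1. For $C=\sigma_3$, the statement on the spectrum is the whole-line form of Krein's theorem
\cite{Kr}, and the existence of wave operators goes back to Denisov \cite{De04}.

\smallskip
2. Let $V\in L^2(\R)$ be real. If $-y''+gVy=k^2y$, then $a=(y+y'/ik,\,y-y'/ik)$ solves
\[
-i\sigma_3a'+\gamma V(I+\sigma_1)a=ka,\qquad\gamma=g/2k.
\]
By the corollary and subordinacy theory \cite{GP,Be}, for every $\gamma$ and a.e.\ $k$, no
solution is subordinate at $+\infty$. Fubini's theorem turns this into the Deift--Killip theorem
for a.e.\ coupling $g$. The device of letting the coupling depend on $k$ is from \cite{De08}.
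\end{remarks}

\begin{proof}
The solution of $Y'=-iC^{-1}Q_0Y$, $Y(0)=I$, is unitary and commutes with $C$. Conjugation by $Y$
reduces us to the case $Q_0=0$. Then $B=-iC\,d/dx$ and $X=Q$ satisfy the hypotheses of
Theorem~\ref{T9.2} with $G_s=e^{isx}$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Which Ideals are Allowed?}\label{s10}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The following result stands to Theorem~\ref{T7.2} as Kuroda's theorem stands to the
Kato--Rosenblum theorem.

\begin{theorem}\label{T10.1}
On $L^2(\R)\oplus L^2(\R)$, let $B=-i\sigma_3\,d/dx$ and $C=\sigma_3$, so that $B(s)$ has purely
a.c.\ spectrum. Every two-sided ideal of compact operators that is not contained in $\cI_2$
contains a self-adjoint off-diagonal $X$ such that $A(s)$ has no a.c.\ spectrum for a.e.\ $s$.
\end{theorem}

\begin{remark}
The construction imitates random Verblunsky coefficients with rotation invariant distribution;
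see \cite[Ch.~12]{OPUC}.
\end{remark}

\begin{proof}
By scaling and rearranging the singular values of a suitable element of the ideal, we get numbers
$0<g_n\le\frac12$, $n\in\Z$, with $\sum_{n>0}g_n^2=\sum_{n<0}g_n^2=\infty$. Let $\chi_n$ be the
indicator of $[n,n+1]$, and let $\alpha_n$ be independent and uniformly distributed on the unit
circle. We show that
\[
X=\begin{pmatrix}0&Y\\Y^*&0\end{pmatrix},\qquad
Y=\sum_ng_n\alpha_n\langle\chi_n,\cdot\,\rangle\chi_n,
\]
which lies in the ideal, almost surely has the required property.

Let $z_1=\lambda-s$ and $z_2=\lambda+s$, with $s$ real and $\Ima\lambda\ge0$. On $[n,n+1]$, the
eigenvalue equation for $(u,v)$ reads
\[
u'=iz_1u-ig_n\alpha_n\langle\chi_n,v\rangle,\qquad
v'=-iz_2v+ig_n\bar\alpha_n\langle\chi_n,u\rangle.
\]
Put $e_l=\int_0^1e^{iz_ly}\,dy$ and $d_l=\int_0^1(1-y)e^{iz_ly}\,dy$. Then
\begin{align*}
\langle\chi_n,u\rangle&=e_1u(n)-ig_n\alpha_nd_1\langle\chi_n,v\rangle,\\
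\langle\chi_n,v\rangle&=e_2v(n+1)-ig_n\bar\alpha_nd_2\langle\chi_n,u\rangle.
\end{align*}
Since $|d_l|\le\frac12$, the incoming data $(u(n),v(n+1))$ determine the solution. The matrix
taking them to $(u(n+1),v(n))$ is continuous in $\lambda$ and, by Green's formula, unitary for
real $\lambda$. The coefficient of $u(n)$ in $v(n)$ is
\[
\gamma_n=-ig_n\bar\alpha_ne_1e_2\,(1+g_n^2d_1d_2)^{-1}.
\]
Thus $|\gamma_n|<1$, and $\sum_{n>0}|\gamma_n|^2=\infty$ for a.e.\ real $(\lambda,s)$.

On $[n,\infty)$, the minimal operator is a bounded symmetric perturbation of the free one, so its
deficiency indices are $(1,1)$. For $\Ima\lambda>0$, the $L^2$ solution satisfies
\begin{equation}\label{10.1}
|u(n)|^2-|v(n)|^2=2\Ima\lambda\int_n^\infty(|u|^2+|v|^2)\,dx.
\end{equation}
So $f_n=v(n)/u(n)$ is a holomorphic function of $\lambda$, bounded by $1$. For a.e.\ real
$(\lambda,s)$, its boundary value exists almost surely, and $f_n=\Phi_n(f_{n+1})$. Here $\Phi_n$
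is an automorphism of the disk, determined by $\alpha_n$, with $\Phi_n(0)=\gamma_n$. Hence
$f_0=\Psi_n(f_n)$, where $\Psi_n=\Phi_0\circ\dots\circ\Phi_{n-1}$.

The variable $f_n$ is independent of $\alpha_0,\dots,\alpha_{n-1}$. Its law is rotation
invariant, because multiplying all $\alpha_k$, $k\ge n$, by a unimodular $\beta$ multiplies $f_n$
by $\bar\beta$. Therefore,
\[
\Psi_n(0)={\mathbb E}(f_0\mid\alpha_0,\dots,\alpha_{n-1}).
\]
Almost surely, this bounded martingale converges to $f_0$ and has square summable increments. But
the pseudohyperbolic distance between $\Psi_n(0)$ and $\Psi_{n+1}(0)=\Psi_n(\gamma_n)$ is
$|\gamma_n|$. If $|f_0|<1$, it would follow that $\sum_{n>0}|\gamma_n|^2<\infty$. So almost
surely, $|f_n|=1$ for all $n\ge0$ and a.e.\ $(\lambda,s)$. The same holds for the analogous
ratios on the left half-lines.

Now let $\vp$ be supported in $(-n,n)$, and let $\psi_\ve=(A(s)-\lambda-i\ve)^{-1}\vp$. Let
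$\Theta$ be the map sending a function to its restriction to $[-n,n]$ together with its values at
$\pm n$. Then $\Theta(A(s)-i)^{-1}\in\cI_2$. By the resolvent formula and Theorem~\ref{TA.1},
$\Theta\psi_\ve$ has a limit for a.e.\ $\lambda$. By \eqref{10.1} and its analog on the left,
\[
\Ima\langle\vp,\psi_\ve\rangle=\ve\|\psi_\ve\|^2\to0\quad\text{for a.e.\ }(\lambda,s).
\]
Letting $\vp$ run through a countable dense set completes the proof.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Open Problems}\label{s11}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{question}
Which null sets can be the exceptional set in \eqref{1.5}? What extra hypothesis makes the
limits in \eqref{7.1} exist pointwise for a.e.\ $s$?
\end{question}

\begin{question}
Does Theorem~\ref{T9.1} hold for unbounded $H_0$?
\end{question}

In that case, infinitely many walls contribute to \eqref{5.1} at the same point.

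\begin{question}
Is there a version of Theorem~\ref{T7.2} in which the diagonal blocks depend on $s$ in a more
general monotone way?
\end{question}

For the Schr\"odinger operator, conjugation by $e^{isx}$ detunes the right-moving waves against
the left-moving ones, but not by a rigid shift. This is why the second remark after
Corollary~\ref{C9.3} reaches only almost every coupling constant.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section*{Appendix: On Boundary Values}
\renewcommand{\theequation}{A.\arabic{equation}}
\renewcommand{\thetheorem}{A.\arabic{theorem}}
\setcounter{theorem}{0}
\setcounter{equation}{0}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Both results here are classical. Let $H$ be self-adjoint, and let $\Gamma(x)$ be evaluation at
$x$ in a spectral representation of $H_\ac$. If $G$ is a Hilbert--Schmidt operator into $\cH$,
then $\Gamma(x)G$ is defined for a.e.\ $x$ by its action on an orthonormal basis, and
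$\int\|\Gamma(x)G\|_2^2\,dx\le\|G\|_2^2$. A vector counts as an operator from $\C$ to $\cH$.

\begin{theorem}\label{TA.1}
Let $G_1,G_2$ be Hilbert--Schmidt and $K(z)=G_1^*(H-z)^{-1}G_2$. For a.e.\ $x$, the limits
$K(x\pm i0)$ exist in $\cI_2$, and
\begin{equation}\label{A.1}
\frac\ve\pi\,G_1^*\big((H-x)^2+\ve^2\big)^{-1}G_2\to(\Gamma(x)G_1)^*\,\Gamma(x)G_2
\end{equation}
in norm as $\ve\downarrow0$. Moreover, with an absolute constant $c$,
\begin{equation}\label{A.2}
\big|\{x\mid\|K(x+i0)\|_2>\delta\}\big|\le c\,\delta^{-1}\|G_1\|_2\|G_2\|_2,\qquad\delta>0.
\end{equation}
\end{theorem}

For the limits, see Birman--Entina \cite{BE} or \cite[Sect.~6.1]{Ya}. As for \eqref{A.2}, $K$ is
the Cauchy transform of a measure with values in the Hilbert space $\cI_2$ and total variation at
most $\|G_1\|_2\|G_2\|_2$. Apply the weak type $(1,1)$ inequality for Hilbert space valued
functions \cite[Sect.~II.5]{St} to the Poisson integral of this measure at height $\ve$, and let
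$\ve\downarrow0$.

For $f$ meromorphic in $\C_+$, define the characteristic
\begin{equation}\label{A.3}
\kappa(f)=\inf\{-\log|\beta(i)|\mid f=\alpha/\beta,\ \|\alpha\|_{H^\infty}\le1,\
\|\beta\|_{H^\infty}\le1\}\in[0,\infty].
\end{equation}
If $\kappa(f)<\infty$, then $f$ has finite boundary values a.e. For any $\alpha,\beta\in H^\infty$
with $\beta(i)\ne0$, division by the outer function with modulus $\max(|\alpha|,|\beta|)$ shows
that
\begin{equation}\label{A.4}
\kappa(\alpha/\beta)\le\int\log\max(|\alpha|,|\beta|)\,dm-\log|\beta(i)|.
\end{equation}
We use the following form of the Khinchin--Ostrowski theorem.

\begin{lemma}\label{LA.2}
Let $f_n,f$ be meromorphic in $\C_+$, with $f_n\to f$ pointwise outside a countable set. Then
$\kappa(f)\le\liminf\kappa(f_n)$. If this $\liminf$ is finite and the boundary values of $f_n$
converge a.e.\ to a finite function $g$, then $g$ is the boundary function of $f$.
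\end{lemma}

\begin{proof}
Suppose that $\kappa_0=\liminf\kappa(f_n)$ is finite. Along a subsequence,
$f_n=\alpha_n/\beta_n$ as in \eqref{A.3}, with $-\log|\beta_n(i)|\to\kappa_0$, and
$\alpha_n\to\alpha$, $\beta_n\to\beta$ weak-$*$ in $H^\infty$. Then $|\beta(i)|=e^{-\kappa_0}$ and
$\alpha=f\beta$ in $\C_+$, which is the first assertion. On a bounded subset of $\R$ where $g$ is
bounded and $f_n\to g$ uniformly, the identity $\alpha_n=f_n\beta_n$ gives $\alpha=g\beta$ in the
weak limit. By Egorov's theorem, such sets exhaust almost all of $\R$. Since $\beta\ne0$ a.e.,
the second assertion follows.
\end{proof}

\end{document}
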